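\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\trC}{\operatorname{tr}_{\mathcal C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
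\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\AS}{\alpha_{\rm AS}}
\newcommand{\Ah}{\widehat{\mathrm A}}

\begin{document}

\title[APS index on arbitrary complete manifolds]{An APS index theorem for Callias-type operators on arbitrary complete manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Atiyah--Patodi--Singer index formula for every Callias-type operator on a complete oriented Riemannian manifold with boundary. The boundary may be non-compact and the dimension may be even or odd. We assume no curvature bounds, no structure at infinity, and no collar of uniform width. The boundary term is an $\eta$-invariant of a single operator, obtained as a semiclassical limit of finite sums over eigenvalues. The relative $\eta$-invariant of Braverman and Shi is recovered from the difference of two such invariants. We also show that the usual $\zeta$-regularized $\eta$-invariant cannot serve as the boundary term in this generality, even when it exists.
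\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{BS2} Braverman and Shi considered the Atiyah--Patodi--Singer (APS) problem for a strongly Callias-type operator $\DD$ on an even-dimensional \emph{essentially cylindrical} manifold $M$. This means that outside of a compact set the manifold is a cylinder $[0,\varepsilon]\times N'$ on which the operator is a product. The boundary then carries two operators $\AAA_0$ and $\AAA_1$ which agree at infinity. The main theorem of \cite{BS2} says that the index minus the integral of the Atiyah--Singer form is determined by the pair $(\AAA_0,\AAA_1)$. This difference is not computed there. It is used to define a relative $\eta$-invariant $\eta(\AAA_1,\AAA_0)$. The odd-dimensional case is treated in \cite{BS1}.

In this paper we drop the assumption that $M$ is essentially cylindrical and compute the boundary term. There is then no second operator to compare with, so an \emph{absolute} $\eta$-invariant is needed. We construct one for every self-adjoint Callias-type operator.

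The closest earlier results are the following. Fox and Haskell \cite{FH} proved an APS theorem with an absolute $\eta$-invariant for even-dimensional manifolds of bounded geometry, under conditions which provide a heat trace expansion. Shi \cite{Shi1} treated odd-dimensional manifolds with compact boundary. In \cite{Shi2} Shi defined a heat kernel relative $\eta$-invariant for operators which agree at infinity and, under curvature bounds, identified it with $\eta(\AAA_1,\AAA_0)$, in general modulo $2\ZZ$. A relative index formula for metrics of uniformly positive scalar curvature is given in \cite{Shi3}. B\"ar and Bandara \cite{BB} developed a Fredholm theory for non-compact boundaries which have a collar of uniform width on which the operator is uniformly controlled. For Dirac operators coupled to superconnections, Kahle \cite{Kahle} proved an APS theorem modulo $\ZZ$ on compact manifolds, and Kanno and Sugimoto \cite{KS} gave a physical derivation of related formulas.

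Our results are summarized below.

\subsection{The boundary value problem}
Let $M$ be a complete oriented manifold with boundary $N$, let $D$ be a graded Dirac operator on $M$, and let $\Psi$ be an odd self-adjoint potential which anticommutes with the Clifford multiplication. Set $\DD=D+\Psi$. Our only assumption at infinity is that the bundle map $\DD^2-D^2$ is bounded below by a constant $m^2>0$ outside of a compact set. The potential need not grow. The induced operator $\AAA=A+\Phi$ on $N$ has discrete spectrum in $(-m,m)$, but may have continuous spectrum elsewhere. Theorem~\ref{T:Fredholm} shows that the APS problem $\DD^+_B$ is always Fredholm.

\subsection{The $\eta$-invariant}
Fix a real function $F\in C_c^\infty((-\infty,m^2))$ with $F(0)=1$. It determines a truncated sign function $\gamma$ supported in $(-m,m)$, cf.\ \eqref{E:gamma}. Let $\spf_h(\AAA)$ be the spectral flow of the family $\{sA+\Phi\}_{h\le s\le1}$. Theorem~\ref{T:limit} states that the limit
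\[
 \eta_F(\AAA)+\dim\ker\AAA\ :=\ \lim_{h\to0}\Big(\Tr\gamma(hA+\Phi)+2\spf_h(\AAA)\Big)
\]
exists. For each $h$ the trace is a finite sum. If $N$ is closed and $\Phi=0$, then $\eta_F(\AAA)$ is the classical $\eta$-invariant.

\subsection{The index formula}
The same function $F$ determines an explicit closed form $\ch_F(\DD)$, a compactly supported version of Quillen's Chern character. Our main result, Theorem~\ref{T:main}, is the equality
\begin{equation}\label{E:Imain}
 \ind\DD^+_B\ =\ \int_M\Ah(M)\wedge\ch_F(\DD)\ +\ \int_N T\Ah\wedge\ch_F(\DD)\ -\ \frac{\eta_F(\AAA)+\dim\ker\AAA}{2}.
\end{equation}
The transgression form $T\Ah$ vanishes where the metric is a product near $N$. For compact $M$ and $\Psi=0$ this is the theorem of \cite{APS}, with the boundary correction of \cite{Gilkey}. For $N=\emptyset$ it is a form of the Callias-type index theorem \cite{Callias,Anghel,Bunke}.

\subsection{The relative $\eta$-invariant}
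In the setting of \cite{BS2}, choose $F$ equal to $1$ on a long enough interval. Then the integrand in \eqref{E:Imain} is the Atiyah--Singer form. Thus the main theorem of \cite{BS2} is a special case of \eqref{E:Imain}, and, cf.\ Corollary~\ref{C:relative},
\[
 \eta(\AAA_1,\AAA_0)\ =\ \eta_F(\AAA_1)-\eta_F(\AAA_0).
\]

\subsection{Failure of the $\zeta$-regularized formula}
One might hope to use the value at $z=0$ of $\sum\operatorname{sign}(\mu)|\mu|^{-z}$ in place of $\eta_F(\AAA)$, whenever this value exists. Theorem~\ref{T:counter} shows that this is impossible for any choice of the local integrand. We construct two locally isomorphic strongly Callias-type operators with equal indices, whose boundary operators are invertible and have different $\zeta$-regularized $\eta$-invariants. The Callias condition cannot be weakened to the Fredholm property either, cf.\ Remark~\ref{R:Fredholm only}.

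\subsection{The method}
We replace $\DD$ by $hD+\Psi$ and let $h\to0$. As in Witten's deformation \cite{Witten}, the low eigensections concentrate on a compact set, and so the geometry at infinity plays no role. The elongation and the half-cylinder model go back to \cite{APS}. For non-compact boundaries the elongation was used in \cite{Shi3}. The local index theorem for the heat operator of $hD+\Psi$ is due to Getzler and was reproved by dilation in \cite{Kahle}. We extend it to other functions of the operator, so that no heat operator needs to be of trace class. Other compactly supported versions of the Chern character of \cite{Quillen}, based on cutoffs in space, appear for example in \cite{PV}.

\section{Boundary value problems without a uniform collar}\label{S:bvp}

In this section we define the APS problem, prove that it is Fredholm, and compute how its index changes under the semiclassical deformation.

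\subsection{Callias-type operators}
Let $M$ be an oriented complete Riemannian manifold of dimension $n$ with smooth boundary $N$. Neither $M$ nor $N$ has to be compact or connected, and $N$ may be empty. By completeness, for every compact set there are compactly supported Lipschitz functions $M\to[0,1]$ which equal $1$ near this set and have arbitrarily small gradient. The same holds on $N$.

Let $(E,c,\n)$ be a Dirac bundle, so that $c(v)^2=-|v|^2$, and let $D=\sum c(e_j)\n_{e_j}$ be its Dirac operator. Here $e_1,\dots,e_n$ is a local orthonormal frame of $TM\simeq T^*M$. Let $\Psi$ be a smooth self-adjoint bundle map which anticommutes with every $c(v)$. Then
\[
 (D+\Psi)^2=D^2+V,\qquad V:=\Psi^2+\sum_jc(e_j)\n_{e_j}\Psi .
\]

\begin{definition}\label{D:Callias}
The operator $\DD=D+\Psi$ is a \emph{self-adjoint Callias-type operator} if there are a compact set $K$ and a number $m>0$ such that $V\ge m^2$ on $M\setminus K$. It is \emph{graded} if $E=E^+\oplus E^-$, the connection is even, and $c(v)$ and $\Psi$ are odd.
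\end{definition}

The strongly Callias-type operators of \cite{BS2} satisfy this condition for every $m$, with $K$ depending on $m$.

\begin{lemma}\label{L:signs}
If $\theta_1,\dots,\theta_n\in[-1,1]$, then $\Psi^2+\sum_j\theta_jc(e_j)\n_{e_j}\Psi\ge m^2$ on $M\setminus K$.
\end{lemma}
\begin{proof}
Each $\n_{e_j}\Psi$ anticommutes with the Clifford multiplication. Hence conjugation by the unitary map $c(e_k)$ changes the sign of the term $c(e_k)\n_{e_k}\Psi$ of $V$ and fixes all other terms. This gives the claim for $\theta_j=\pm1$. The general case follows by convexity.
\end{proof}

For $0<h\le1$ set $\DD_h:=hD+\Psi$. Then $\DD_h^2=h^2D^2+V_h$, where $V_h=(1-h)\Psi^2+hV$. By the lemma, $V_h\ge m^2$ and $\Psi^2\ge m^2$ on $M\setminus K$. From now on $n\ge2$ and $\DD$ is graded.

\subsection{Correction of a connection}\label{SS:correct}
Let $\CCC\subset\End E$ be the bundle of endomorphisms which supercommute with every $c(v)$. Thus $\Psi$ is an odd section of $\CCC$. For a skew-symmetric $S\in\End TM$ put $\varrho(S)=\frac14\sum\langle Se_i,e_j\rangle c(e_i)c(e_j)$. Then $[\varrho(S),c(v)]=c(Sv)$, and $\varrho$ preserves commutators.

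Suppose a Hermitian connection $\n$ on $E$ is compatible, through $c$, with a metric connection $\n^0$ on $TM$. Its \emph{twisting curvature} is $R^{E/S}:=\n^2-\varrho((\n^0)^2)$, a two-form with values in $\CCC$. If $\n^1$ is another metric connection on $TM$, then the \emph{corrected connection} $\n+\varrho(\n^1-\n^0)$ is compatible with $\n^1$. The correction changes neither $R^{E/S}$ nor the induced connection on $\CCC$. In particular, it does not change $\n\Psi$.

\subsection{The boundary operator}\label{SS:boundary}
Let $\tau=e_n$ be the inward unit normal. On $TM|_N$ let $\n^0$ be the restriction of the Levi-Civita connection of $M$. Let $\n^1$ be the Levi-Civita connection of $N$, extended by $\n^1\tau=0$. The corrected connection on $E|_N$ is $\n^N=\n-\frac12c(\tau)c(\n^0\tau)$. With this connection and the Clifford multiplication $c_N(v)=-c(\tau)c(v)$, the bundle $E^+|_N$ is a Dirac bundle over $N$. Let $A$ be its Dirac operator and set
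\[
 \Phi:=-c(\tau)\Psi|_{E^+},\qquad \AAA:=A+\Phi,\qquad \AAA_h:=hA+\Phi .
\]
The map $\Phi$ is self-adjoint and anticommutes with $c_N$, and
$\AAA^2-A^2=\Psi^2+\sum_{j<n}c(e_j)\n_{e_j}\Psi$. By Lemma~\ref{L:signs}, $\AAA$ is a self-adjoint Callias-type operator, with the same $m$ and the compact set $K\cap N$. Each $\AAA_h$ is essentially self-adjoint on $C_c^\infty$.

The pull-back of $(E|_N,c,\n^N,\Psi|_N)$ to $\RR\times N$, with $\tau=dt$, will be called the \emph{product data}. We identify $E^+|_N$ with $E^-|_N$ by $c(\tau)$. For the product data we then have
\begin{equation}\label{E:product}
 \DD_h^\pm\ =\ \pm h\p_t+\AAA_h .
\end{equation}
Every self-adjoint Callias-type operator $A+\Phi$ on a bundle $E_N\to N$ arises in this way. One takes $E=E_N\oplus E_N$ and
\[
 c(dt)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 c(v)=\begin{pmatrix}0&c_N(v)\\c_N(v)&0\end{pmatrix},\qquad
 \Psi=\begin{pmatrix}0&\Phi\\ \Phi&0\end{pmatrix}.
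\]

\subsection{The elongation}\label{SS:elong}
Attach the cylinder $Z=(-\infty,0]\times N$, with the product data, to $M$, and call the result $\hat M$. Normal geodesics identify a neighborhood of $N$ in $M$ with a set $\{(t,y):0\le t<\delta(y)\}$, where the positive function $\delta$ may tend to zero at infinity. These coordinates, and parallel transport along the normals, give smooth structures on $\hat M$ and on the glued bundle.

The metric, $c$ and $\Psi$ are continuous, and smooth up to $N$ from either side. The connection may jump at $N$. So the glued Dirac operator $\hat D$ has locally Lipschitz leading coefficients and locally bounded lower order coefficients. By Green's formula on the two sides of $N$, it is symmetric on the space $H^1_c$ of compactly supported $H^1$ sections. By Friedrichs' lemma, $u,\hat Du\in L^2_\loc$ implies $u\in H^1_\loc$, with the usual local estimate. Cutoffs with small gradient exist on $\hat M$, as products of such cutoffs on $M$ and functions of $t$. Therefore $\hat\DD_h=h\hat D+\Psi$ is self-adjoint on $\{u\in L^2:\hat\DD_hu\in L^2\}$, and $H^1_c$ is a core. Since $\Psi$ preserves $H^1_c$,
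\begin{equation}\label{E:square}
 \|\hat\DD_hu\|^2\ =\ h^2\|\hat Du\|^2+(V_hu,u),\qquad u\in H^1_c .
\end{equation}
Here $V$ is bounded below on $\hat M$, and $V_h\ge m^2$ outside of $\hat K:=K\cup\big((-\infty,0]\times(K\cap N)\big)$.

Let $J$ be the map which interchanges $E^+$ and $E^-$ over $Z$. Let $w(t)\in[0,1]$ be a measurable function on $Z$ which equals $1$ for $t\le-1$, extended by zero to $M$. Set
\[
 T_{h,a}\ :=\ \hat\DD_h-awJ,\qquad |a|<m .
\]
Unless stated otherwise, $w$ is the indicator function of $Z$.

\begin{lemma}\label{L:T}
Let $0<h\le1$ and $|a|<m$.
\begin{enumerate}
\item The spectrum of $\AAA_h$ in $(-m,m)$ is discrete.
\item If $a\notin\spec\AAA_h$, then $T_{h,a}$ is Fredholm, for every $w$ as above.
\item $\AAA_h$ and $T_{h,a}$ depend continuously on $h$ in the norm resolvent sense.
\end{enumerate}
The statements about $\AAA_h$ hold for every self-adjoint Callias-type operator on a complete manifold without boundary.
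\end{lemma}
\begin{proof}
We begin with (2). Write $T=T_{h,a}$. By \eqref{E:product}, $\|Tu\|\ge\operatorname{dist}(a,\spec\AAA_h)\|u\|$ if $u$ is supported in $\{t<-1\}$. By \eqref{E:square}, $\|Tu\|\ge(m-|a|)\|u\|$ if $u$ vanishes near $\hat K$. Choose a cutoff $\theta(t)$ supported in $\{t<-1\}$ and equal to $1$ for $t\ll0$. Then choose a compactly supported cutoff $\chi$ equal to $1$ near $\hat K\cap\supp(1-\theta)$. Both can have gradient at most $\varepsilon$. Applying the two inequalities to $\theta u$ and $(1-\theta)(1-\chi)u$, we get
\[
 \|u\|\ \le\ C\|Tu\|+C\varepsilon\|u\|+\|\chi u\|,
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$, this and Rellich's theorem show that $T$ has closed range and finite-dimensional kernel. Being self-adjoint, it is Fredholm. The same argument without $\theta$ shows that $\AAA_h-a$ is Fredholm whenever $|a|<m$, which is (1).

For (3) let $L_\lambda=\hat D+\lambda\Psi=\lambda\hat\DD_{1/\lambda}$, $\lambda\ge1$. By \eqref{E:square},
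$\|L_\lambda u\|^2\ge(\lambda^2-\lambda)\|\Psi u\|^2-C\lambda\|u\|^2$. Hence $\|\Psi(L_\lambda-i)^{-1}\|\le C'(\lambda-1)^{-1/2}$ for $\lambda>1$. For $1\le\lambda'<\lambda$ we obtain $\dom L_\lambda\subset\dom L_{\lambda'}$ and
\[
 \big\|(L_{\lambda'}-i)^{-1}-(L_\lambda-i)^{-1}\big\|
 =(\lambda-\lambda')\big\|(L_{\lambda'}-i)^{-1}\Psi(L_\lambda-i)^{-1}\big\|
 \le C'(\lambda-\lambda')^{1/2}.
\]
Norm resolvent continuity survives multiplication by $h$ and addition of a fixed bounded operator. The proof for $\AAA_h$ is the same.
\end{proof}

\subsection{The spectral flow}
For $0<a<m$ let $\nu_a(s)$ be the number of eigenvalues of $\AAA_s$ in $[0,a)$. Eigenvalues are always counted with multiplicity. By Lemma~\ref{L:T} there are a partition $h=s_0<\dots<s_k=1$ and numbers $a_j\in(0,m)$ with $a_j\notin\spec\AAA_s$ for $s\in[s_{j-1},s_j]$. The spectral flow of $\{\AAA_s\}_{h\le s\le1}$ is
\begin{equation}\label{E:sf}
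 \spf_h(\AAA)\ :=\ \sum_j\big(\nu_{a_j}(s_j)-\nu_{a_j}(s_{j-1})\big).
\end{equation}
It does not depend on the choices, cf.\ \cite{BLP}.

\subsection{The APS boundary conditions}
Let $H^{-1/2}(\AAA_h)$ be the dual of $\dom|\AAA_h|^{1/2}$. It is a space of distributions on $N$, because $C_c^\infty$ is dense in $\dom|\AAA_h|^{1/2}$. For an interval $I$ let $H^{-1/2}_I(\AAA_h)$ be the corresponding spectral subspace.

\begin{definition}\label{D:APS}
For $|a|<m$ let $\DD_{h,B(a)}$ be the operator $\DD_h$ on the space of sections $u=(u^+,u^-)\in L^2(M,E)$ which are $H^1_\loc$ up to the boundary and satisfy $\DD_hu\in L^2$ and
\[
 u^+|_N\in H^{-1/2}_{(-\infty,a)}(\AAA_h),\qquad u^-|_N\in H^{-1/2}_{[a,\infty)}(\AAA_h).
\]
We write $B=B(0)$ and call $\DD^+_B:=\DD^+_{1,B}$ the \emph{APS boundary value problem}.
\end{definition}

\begin{theorem}\label{T:Fredholm}
The operator $\DD_{h,B(a)}$ is self-adjoint and Fredholm. If $a\notin\spec\AAA_h$, then $\ind\DD^+_{h,B(a)}=\ind T^+_{h,a}$. Moreover,
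\begin{equation}\label{E:ind-sf}
 \ind\DD_B^+\ =\ \ind\DD^+_{h,B}-\spf_h(\AAA).
\end{equation}
\end{theorem}
\begin{proof}
Decreasing $a$ slightly does not change the domain, so assume $a\notin\spec\AAA_h$ and put $T=T_{h,a}$. By the spectral theorem, the $L^2$ solutions of $(\pm h\p_t+\AAA_h-a)v^\pm=0$ on $Z$ are exactly
\[
 v^\pm(t)=e^{\mp t(\AAA_h-a)/h}v_0^\pm,\qquad v_0^+\in H^{-1/2}_{(-\infty,a)}(\AAA_h),\quad v_0^-\in H^{-1/2}_{(a,\infty)}(\AAA_h).
\]
They converge to $v_0^\pm$ as distributions when $t\to0$. Extend $u\in\dom\DD_{h,B(a)}$ to a section $\hat u$ on $\hat M$ by the solution with $v_0=u|_N$. The boundary terms in Green's formula cancel. Hence $\hat u\in\dom T$, and $T\hat u$ is the extension of $\DD_hu$ by zero. Conversely, since $\dom T\subset H^1_\loc$, every $\hat u\in\dom T$ with $T\hat u=0$ on $Z$ arises in this way.

It follows that $\DD_{h,B(a)}$ is symmetric and that its kernel is isomorphic to $\ker T$ as a graded space. Its range consists of the sections whose extension by zero is in the range of $T$, so it is closed.

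For small real $\varepsilon\ne0$ the operator $T-i\varepsilon1_M$ is Fredholm of index zero. If $\hat u$ is in its kernel, then $\varepsilon\|\hat u\|^2_{L^2(M)}=\operatorname{Im}(T\hat u,\hat u)=0$. So $\hat u$ vanishes on $M$ and on $N$, and hence on $Z$. Thus $T-i\varepsilon1_M$ is bijective. Applying its inverse to sections supported in $M$, we see that $\DD_{h,B(a)}-i\varepsilon$ is onto for both signs of $\varepsilon$. This proves the first two assertions.

Next let $-m<a'<a$ with $a'\notin\spec\AAA_h$, and let $W$ be the sum of the eigenspaces of $\AAA_h$ with eigenvalues in $(a',a)$. Taking the $W$-component of the boundary value gives a map $\dom\DD^+_{h,B(a)}\to W$ with kernel $\dom\DD^+_{h,B(a')}$. We claim that it is onto. Let $v\in W$ satisfy $\AAA_hv=\mu v$, and let $0\le\beta\in C_c^\infty((-\infty,0))$, $\beta\ne0$. Solve $(T_{h,a'}-i\varepsilon1_M)\hat u=(0,\beta(t)v)$, and set
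\[
 b(t)=h^{-1}\int_{-\infty}^te^{-(\mu-a')(t-s)/h}\beta(s)\,ds .
\]
Then $\hat u^+-b(t)v$ is an $L^2$ solution of the homogeneous equation on $Z$. So $\hat u^+|_N$ lies in $b(0)v+H^{-1/2}_{(-\infty,a')}(\AAA_h)$, and $b(0)>0$. This proves the claim. Therefore
$\ind\DD^+_{h,B(a)}-\ind\DD^+_{h,B(a')}=\dim W$.

In the notation of \eqref{E:sf} we conclude that $\ind\DD^+_{s,B}=\ind T^+_{s,a_j}-\nu_{a_j}(s)$ for $s\in[s_{j-1},s_j]$. The first term on the right is constant on this interval by Lemma~\ref{L:T}. Summation over $j$ gives \eqref{E:ind-sf}.
\end{proof}

\begin{remark}
Suppose $\DD$ is strongly Callias-type and is a product on a collar $[0,r)\times N$. By the trace theorem of \cite{BS1}, see also \cite{BB}, boundary values of sections in the maximal domain of $\DD^+$ lie in $H^{1/2}_{(-\infty,0)}(\AAA)\oplus H^{-1/2}_{[0,\infty)}(\AAA)$, and similarly for $\DD^-$. So our domains are contained in those of the APS problem of \cite{BS2} and of its adjoint. By self-adjointness they are equal to them.
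\end{remark}

\section{The $\eta$-invariant and the index formula}\label{S:statement}

In this section we define the terms of the index formula and state the main results. A real function $F\in C_c^\infty((-\infty,m^2))$ with $F(0)=1$ will be called \emph{admissible}.

\subsection{The $\eta$-invariant}
For an admissible $F$ set
\begin{equation}\label{E:gamma}
 \gamma(\mu):=\frac1\pi\int_{\RR}\frac{\mu\,F(\mu^2+\sigma^2)}{\mu^2+\sigma^2}\,d\sigma\quad(\mu\ne0),\qquad\gamma(0):=1 .
\end{equation}
This function has compact support in $(-m,m)$. Away from $0$ it is odd and continuous. The substitution $\sigma=|\mu|\sigma'$ shows that $\gamma(\pm0)=\pm1$.

Let $\AAA=A+\Phi$ be a self-adjoint Callias-type operator on an oriented complete manifold $N$ without boundary. We do not assume here that $N$ bounds. Set
\begin{equation}\label{E:xih}
 \xi(h)\ :=\ \tfrac12\Tr\gamma(\AAA_h)+\spf_h(\AAA),\qquad 0<h\le1 .
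\end{equation}
This function is continuous. Indeed, near a given $h_0$ choose $a<m$ with $\supp\gamma\subset(-a,a)$ and $\pm a\notin\spec\AAA_{h_0}$. By \eqref{E:sf}, $\xi(h)$ is a constant plus the sum of the continuous function $\frac12\gamma-1_{[0,\infty)}$ over the eigenvalues of $\AAA_h$ in $(-a,a)$.

\begin{theorem}\label{T:limit}
The limit $\xi_F(\AAA):=\lim_{h\to0}\xi(h)$ exists, and $\xi(h)=\xi_F(\AAA)+O(h)$.
\end{theorem}

\begin{definition}
The \emph{$\eta$-invariant} of $\AAA$ is $\eta_F(\AAA):=2\xi_F(\AAA)-\dim\ker\AAA$.
\end{definition}

It is additive under disjoint unions. We have $\Tr\gamma(-\AAA_h)=-\Tr\gamma(\AAA_h)+2\dim\ker\AAA_h$ and $\spf_h(-\AAA)=-\spf_h(\AAA)+\dim\ker\AAA-\dim\ker\AAA_h$. Hence
\begin{equation}\label{E:odd}
 \eta_F(-\AAA)=-\eta_F(\AAA).
\end{equation}

\begin{remark}
Let $N$ be closed and $\Phi=0$, so that $\spf_h=0$. Let $\eta(z;A)$ be the usual $\eta$-function. For $\operatorname{Re}z\gg0$, and by continuation for $\operatorname{Re}z>0$,
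\[
 \int_0^\infty h^{z-1}\big(\Tr\gamma(hA)-\dim\ker A\big)\,dh\ =\ \eta(z;A)\int_0^\infty\mu^{z-1}\gamma(\mu)\,d\mu .
\]
Multiplying by $z$ and letting $z\to+0$ we get $\eta_F(A)=\eta(0;A)$ for every $F$.
\end{remark}

\subsection{A compactly supported Chern character}\label{SS:ch}
We return to the graded operator $\DD$ on $M$. The commuting involutions $Y\mapsto(-1)^{\deg Y}c(e_j)Yc(e_j)^{-1}$ of $\End E$ have joint eigenspaces $c(e_{i_1})\cdots c(e_{i_k})\,\CCC$, $i_1<\dots<i_k$. We call $k$ the \emph{Clifford degree}. It defines a filtration of $\End E$ whose associated graded algebra is the graded tensor product $\Lambda T^*M\,\hat\otimes\,\CCC$. Each involution changes the sign of the supertrace. So the supertrace vanishes in Clifford degree less than $n$. All this holds for both parities of $n$.

For an oriented orthonormal frame, a form $\omega$ and $Y\in\CCC$ put
\[
 \trC(\omega\otimes Y):=(4\pi)^{-n/2}\,\omega\,\str\big(c(e_1)\cdots c(e_n)Y\big).
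\]
This map is parallel and vanishes on supercommutators. Following Quillen \cite{Quillen}, consider the superconnection curvature
\[
 \Theta:=\Psi^2+\sum_je_j\otimes\n_{e_j}\Psi+R^{E/S},
\]
a section of $\Lambda T^*M\,\hat\otimes\,\CCC$. It differs from $\Psi^2$ by forms of positive degree. So for a smooth function $G$ we can define $G(\Theta)$ at a point $x$ as $P(\Theta)$, where $P$ is any polynomial with the same $n$-jets as $G$ at the eigenvalues of $\Psi(x)^2$.

\begin{definition}\label{D:ch}
For a Schwartz function $F$ on $[0,\infty)$ set
\[
 \ch_F(\DD):=\sum_{k=0}^n\big[\trC F_k(\Theta)\big]_{(k)},\qquad
 F_k(y):=\pi^{-k/2}\int_{\RR^k}F(y+|z|^2)\,dz .
\]
Here $F_0=F$, and $[\,\cdot\,]_{(k)}$ is the component of degree $k$.
\end{definition}

\begin{lemma}\label{L:ch}
The form $\ch_F(\DD)$ is smooth and closed. If $F$ is admissible, it is supported in $K$.
\end{lemma}
\begin{proof}
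The Bianchi identity $\n\Theta+[\Psi,\Theta]=0$ implies that $\trC e^{is\Theta}$ is closed. Over a relatively compact open set we may replace $F_k$ by a function $G\in C_c^\infty(\RR)$, and then $G(\Theta)=(2\pi)^{-1}\int\hat G(s)e^{is\Theta}ds$. This gives the first claim. If $F$ is admissible, every $F_k$ vanishes near $[m^2,\infty)$, while $\Psi^2\ge m^2$ outside of $K$.
\end{proof}

\subsection{The index formula}
Let $R$ be the Riemannian curvature and $\Ah(M)=\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$. The numerical constants are included in $\trC$. Let $T\Ah$ be the Chern--Simons form on $N$ of the linear path between the connections of Subsection~\ref{SS:boundary}, so that $d\,T\Ah=\Ah(\n^1)-\Ah(\n^0)$. We orient $N$ as in Stokes' theorem and set
\[
 I_F(\DD)\ :=\ \int_M\Ah(M)\wedge\ch_F(\DD)+\int_NT\Ah\wedge\ch_F(\DD).
\]

\begin{theorem}\label{T:main}
Let $\DD$ be a graded self-adjoint Callias-type operator on an oriented complete Riemannian manifold with boundary, and let $\AAA$ be its boundary operator. For every admissible $F$,
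\[
 \ind\DD^+_B\ =\ I_F(\DD)-\frac{\eta_F(\AAA)+\dim\ker\AAA}2 .
\]
In particular, $\ind\DD_B^+-I_F(\DD)$ depends only on $F$ and on the boundary operator.
\end{theorem}

Theorems~\ref{T:limit} and \ref{T:main} are proved in Section~\ref{S:proof}.

\section{Semiclassical analysis}\label{S:semi}

In this section we study functions of $hD+\Psi$ as $h\to0$, first in the interior and then on a half-cylinder. We write $O(h^\infty)$ for a quantity which is $O(h^k)$ for every $k$. For operators this refers to the operator norm.

\subsection{Localization}
Let $P_h$ and $P_h'$ be self-adjoint realizations of operators $hD+\Psi$ on manifolds $X$ and $X'$. Suppose that $X$ and $X'$ have a common open subset $U$, possibly containing boundary points, over which the data agree. A \emph{chain of cutoffs} is a sequence of Lipschitz functions $\varphi_j:U\to[0,1]$, $j\ge0$, such that $\supp\varphi_j$ is closed in $X$ and in $X'$, $\varphi_{j+1}=1$ on $\supp\varphi_j$, and $\varphi_j$ maps both $\dom P_h$ and $\dom P'_h$ into $\dom P_h$. We allow $P_h'=P_h$.

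\begin{lemma}\label{L:local}
Let $(\varphi_j)$ be a chain of cutoffs.
\begin{enumerate}
\item If $f\in\SSS(\RR)$, then $\varphi_0f(P_h)-\varphi_0f(P'_h)1_U=O(h^\infty)$.
\item Suppose $\|P_h\varphi_ju\|\ge m'\|\varphi_ju\|$ for all $j$, all $u\in\dom P_h$ and all small $h$. If $f\in C_c^\infty((-m',m'))$, then $\varphi_0f(P_h)=O(h^\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W_j(s)=\varphi_je^{isP_h}-\varphi_je^{isP_h'}1_U$. We have $P_h\varphi_j-\varphi_jP_h'=hc(d\varphi_j)$, and the same with $P_h$ in place of $P'_h$. Duhamel's formula gives
\[
 W_j(s)=-ih\int_0^se^{i(s-s')P_h}\,c(d\varphi_j)\,W_{j+1}(s')\,ds' .
\]
Since $\|W_j\|\le2$, iteration yields $\|W_0(s)\|\le C_k(h|s|)^k$ for every $k$. Now integrate against $\hat f(s)$.

(2) Let $\supp f\subset[-b,b]$, $b<m'$, and let $\Pi=1_{[-b,b]}(P_h)$. From
$P_h\varphi_j\Pi=\varphi_j\Pi P_h\Pi+hc(d\varphi_j)\varphi_{j+1}\Pi$ we get
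$(m'-b)\|\varphi_j\Pi\|\le C_jh\|\varphi_{j+1}\Pi\|$. Iteration gives $\varphi_0\Pi=O(h^\infty)$.
\end{proof}

\subsection{Tame families}\label{SS:tame}
We call a family of compact operators $Y_h$ \emph{tame} if its singular values satisfy $s_k(Y_h)\le Ch^{-q}k^{-2}$ for some $C,q$ and all small $h$. Sums of tame families are tame, and so are their products with uniformly bounded families. We use three further properties.

\begin{enumerate}
\item[(a)] A tame family which is $O(h^\infty)$ is also $O(h^\infty)$ in the trace norm. Indeed,
$\sum_k\min(\varepsilon,Ch^{-q}k^{-2})\le C'(\varepsilon h^{-q})^{1/2}$.
\item[(b)] Let $\Pi_h$ be orthogonal projections and let $Y_h$ be tame, with $\|(1-Y_h)\Pi_h\|\le\frac12$. Then $s_k(Y_h)\ge\frac12$ for $k\le\operatorname{rank}\Pi_h$. So the rank of $\Pi_h$ is polynomially bounded in $h^{-1}$, and $\Pi_h$ is tame.
\item[(c)] Let $f\in\SSS(\RR)$, and let $\varphi$ be a smooth function with compact support in the interior, in a region where the data are smooth. Then $\varphi f(P_h)$ is tame. Indeed, each $P_h^kf(P_h)$ is uniformly bounded. By interior elliptic estimates, $\varphi f(P_h)$ maps $L^2$ to $H^{2\dim X}$ with polynomially bounded norm. The embedding of this space into $L^2$ over a compact set has singular values $O(k^{-2})$.
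\end{enumerate}

\begin{lemma}\label{L:count}
For $b<m$ the number of eigenvalues of $\AAA_h$ in $[-b,b]$ is polynomially bounded in $h^{-1}$.
\end{lemma}
\begin{proof}
Let $f\in C_c^\infty((-m,m))$ equal $1$ on $[-b,b]$, and let $\chi\in C_c^\infty(N,[0,1])$ equal $1$ near $K\cap N$. Then $\chi f(\AAA_h)$ is tame by (c), and $(1-\chi)f(\AAA_h)=O(h^\infty)$ by Lemma~\ref{L:local}(2). Apply (b).
\end{proof}

\subsection{The local index theorem}
For $F(y)=e^{-y}$ the next statement is Getzler's local index theorem for superconnections, cf.\ \cite{Kahle}. The proof combines a dilation, as in \cite{Kahle}, with the argument of \cite{Getzler}.

\begin{proposition}\label{P:local}
Let $P_h$ be a self-adjoint realization of a graded operator $hD+\Psi$, and let $F$ be a Schwartz function on $[0,\infty)$. Then
\[
 \str F(P_h^2)(x,x)\,d\mathrm{vol}\ =\ \big[\Ah\wedge\ch_F(\DD)\big]_{(n)}+O(h),
\]
uniformly on compact subsets of the interior region where the data are smooth.
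\end{proposition}
\begin{proof}
\emph{Step 1: an expansion.} Let $f\in\SSS(\RR)$. Take normal coordinates centered at $x$ and trivialize $E$ by radial parallel transport. Extend the data from a small ball to $\RR^n$, making them constant outside of a larger ball. Apply Lemma~\ref{L:local}(1) to the functions $\mu^kf(\mu)$ and use interior elliptic estimates in both variables. This shows that passing to $\RR^n$ changes $f(P_h)(x,x)$ by $O(h^\infty)$. So we work on $\RR^n$.

The dilation $y\mapsto hy$ transforms $P_h$ into an operator
\[
 Q_h=\sum_ja^j(hy)\p_j+h\,b(hy)+\Psi(hy),
\]
and $h^nf(P_h)(x,x)=(f(Q_h)\delta)(0)$, where $\delta$ is the delta function at $0$ times the identity matrix. The family $Q_h$ is defined for $0\le h\le1$. It is uniformly elliptic, and its coefficients are uniformly bounded together with each of their $y$-derivatives. It is self-adjoint for the dilated Riemannian density, which has the same bounds and is uniformly positive. Hence $e^{isQ_h}$ has uniformly bounded propagation speed, and is bounded on each Sobolev space uniformly in $s$ and $h$.

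The coefficients of $\p_h^kQ_h$ and their $y$-derivatives are $O((1+|y|)^k)$, and $e^{isQ_h}\delta$ is supported in $\{|y|\le C|s|\}$. By Duhamel's formula, for every $k$ the map $h\mapsto e^{isQ_h}\delta$ is $C^k$ on $[0,1]$ with values in some Sobolev space, and its derivatives grow polynomially in $s$. Therefore $h\mapsto f(Q_h)\delta$ is $C^k$ with values in the same space, with derivatives bounded by Schwartz seminorms of $f$. Now $Q_hf(Q_h)\delta$ is of the same form, with $f$ replaced by $\mu f(\mu)$. Differentiating this equation in $h$ and using elliptic regularity repeatedly, we get the same statement in every $H^l_\loc$. Taylor's formula yields
\begin{equation}\label{E:expansion}
 h^nf(P_h)(x,x)=\sum_{j=0}^nh^j\,\mathbf a_j(f)+O(h^{n+1}),
\end{equation}
where each $\mathbf a_j:\SSS(\RR)\to\End E_x$ is continuous and linear. The estimates are locally uniform in $x$.

\emph{Step 2: Gaussians.} Let $\sum h^jL_j$ be the Taylor series of $Q_h^2$ at $h=0$. By the Lichnerowicz formula,
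\[
 P_h^2=h^2\n^*\n+\tfrac{h^2}4\mathrm{scal}+h^2\sum_{i<j}c(e_i)c(e_j)R^{E/S}(e_i,e_j)+h\sum_jc(e_j)\n_{e_j}\Psi+\Psi^2 .
\]
In a radially parallel frame, $c(e_j)$ and $\CCC$ are constant. The connection form vanishes at $0$ and has Clifford degree at most $2$. Hence $L_j$ has polynomial coefficients of Clifford degree at most $j$, and $L_0=-\sum\p_i^2+\Psi(x)^2$. As in \cite[\S4.3]{BGV}, the sum over $j$ of the degree $j$ symbols of $L_j$ is
\[
 \mathcal L=-\sum_i\Big(\p_i-\tfrac14\sum_jR_{ij}y_j\Big)^2+\Theta(x),
\]
where $R_{ij}$ are the curvature two-forms at $x$.

The Taylor coefficients $\kappa_j(u,y)$ of $e^{-uQ_h^2}\delta$ are tempered in $y$ and satisfy
\[
 (\p_u+L_0)\kappa_j=-\sum_{i=1}^jL_i\kappa_{j-i},\qquad \kappa_0|_{u=0}=\delta,\qquad \kappa_j|_{u=0}=0\quad(j>0).
\]
Duhamel's formula determines them recursively. By induction $\kappa_j$ has Clifford degree at most $j$, and the sum of the degree $j$ symbols of the $\kappa_j$ is $e^{-u\mathcal L}\delta$. By Mehler's formula \cite[\S4.2]{BGV} its value at $0$ is $(4\pi u)^{-n/2}\Ah(uR)e^{-u\Theta}$. So for $f(\mu)=e^{-u\mu^2}$ we have $\str\mathbf a_j(f)=0$ if $j<n$, and
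\[
 \str\mathbf a_n(f)\,d\mathrm{vol}=u^{-n/2}\big[\Ah(uR)\trC e^{-u\Theta}\big]_{(n)}
 =\sum_k\big[\Ah(R)\big]_{(n-k)}\wedge u^{-k/2}\big[\trC e^{-u\Theta}\big]_{(k)} .
\]
If $F(y)=e^{-uy}$, then $F_k(y)=u^{-k/2}e^{-uy}$. Thus the last expression is $[\Ah\wedge\ch_F(\DD)]_{(n)}$.

\emph{Step 3: density.} Put $f(\mu)=F(\mu^2)$. At the fixed point $x$, both $\str\mathbf a_j(f)$ and $\ch_F(\DD)$ are continuous linear functions of $F\in\SSS([0,\infty))$. The functions $e^{-uy}$, $u>0$, span a dense subspace of this space, because a tempered distribution supported in $[0,\infty)$ is determined by its Laplace transform. So the identities of Step~2 hold for all $F$. The proposition follows from \eqref{E:expansion}.
\end{proof}

\subsection{The half-cylinder}\label{SS:half}
For $\mu\in\RR$ consider the self-adjoint operator
\[
 d_\mu=\begin{pmatrix}0&-h\p_t+\mu\\ h\p_t+\mu&0\end{pmatrix}
\]
on $H^1([0,\infty),\mathbb C^2)$, with the condition $u^+(0)=0$ if $\mu\ge0$, and $u^-(0)=0$ if $\mu<0$. Integration by parts gives
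\begin{equation}\label{E:dmu}
 \|d_\mu u\|^2\ \ge\ h^2\|\p_tu\|^2+\mu^2\|u\|^2 .
\end{equation}
Let $P^{\rm c}_h$ be the direct integral of the $d_\mu$ over the spectral decomposition of $\AAA_h$. It is a self-adjoint realization of \eqref{E:product} on $[0,\infty)\times N$. By \eqref{E:dmu}, sections in its domain have $\p_tu,\AAA_hu\in L^2$. So they are $H^1_\loc$ and satisfy the boundary conditions of Definition~\ref{D:APS} with $a=0$.

\begin{lemma}\label{L:half}
Let $\psi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. If $f\in C_c^\infty((-m,m))$, then $\psi f(P_h^{\rm c})$ is tame. If $F$ is admissible, then
\[
 \Str\big(\psi F((P_h^{\rm c})^2)\big)=-\tfrac12\Tr\gamma(\AAA_h)+O(h^\infty).
\]
\end{lemma}
\begin{proof}
Let $\supp f\subset[-b,b]$, $b<m$. By \eqref{E:dmu}, $f(d_\mu)=0$ for $|\mu|>b$. By Lemma~\ref{L:count}, $\psi f(P_h^{\rm c})$ is a direct sum of polynomially many operators $\psi f(d_\mu)$. Each of them maps $L^2$ to $H^2$ with norm $O(h^{-2})$, and its range is supported in $\supp\psi$. This proves tameness.

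It remains to show that $\Str\psi F(d_\mu^2)=-\frac12\gamma(\mu)+O(h^\infty)$ uniformly for $|\mu|\le m$. Interchanging the two components reduces the case $\mu<0$ to the case $\mu>0$. So let $\mu\ge0$ and put $t=hx$. Then $d_\mu^2=-\p_x^2+\mu^2$, with the conditions $u^+(0)=0$ and $\p_xu^-(0)=\mu u^-(0)$. Let
\[
 k(x)=\frac1{2\pi}\int_\RR F(\mu^2+\sigma^2)e^{i\sigma x}d\sigma .
\]
By the method of images, the kernels of the two components of $F(d_\mu^2)$ are
\[
 k(x-x')-k(x+x'),\qquad k(x-x')+k(x+x')-2\mu\int_0^\infty e^{-\mu s}k(x+x'+s)\,ds .
\]
On the diagonal their difference is $q'(x)$, where $q(x)=\int_0^\infty e^{-\mu s}k(2x+s)\,ds$. The function $q$ decreases rapidly as $x\to+\infty$, uniformly in $\mu\in[0,m]$. Hence
\[
 \Str\psi F(d_\mu^2)=\int_0^\infty\psi(hx)q'(x)\,dx=-q(0)+O(h^\infty).
\]
Finally, $q(0)=\frac12\gamma(\mu)$ by \eqref{E:gamma} if $\mu>0$, and $q(0)=\frac12F(0)=\frac12\gamma(0)$ if $\mu=0$.
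\end{proof}

\section{Proof of the index formula}\label{S:proof}

Both theorems of Section~\ref{S:statement} will follow from one asymptotic formula.

\begin{proposition}\label{P:asympt}
Under the assumptions of Theorem~\ref{T:main},
\[
 \ind\DD^+_{h,B}\ =\ I_F(\DD)-\tfrac12\Tr\gamma(\AAA_h)+O(h).
\]
\end{proposition}

We prove it in the next two subsections.

\subsection{Smoothing the elongation near $K$}\label{SS:smooth}
Let $\chi_N\in C_c^\infty(N,[0,1])$ equal $1$ near $K\cap N$. Choose $\delta>0$ so that the normal coordinates $(t,y)$ are defined for $0\le t<\delta$ and $y$ near $\supp\chi_N$. Let $\rho\in C_c^\infty([0,\delta),[0,1])$ equal $1$ near $0$. Define a smooth map $p:M\to M$ by
\[
 p(t,y)=\big(t\,(1-\chi_N(y)\rho(t)),\,y\big),
\]
and by the identity elsewhere. It is the identity on $N$ and outside of a compact set. Replacing $\chi_N$ by $s\chi_N$, $0\le s\le1$, joins $p$ to the identity through maps with the same two properties.

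The coordinates $(t,y)$ identify $p^*TM$ with $TM$, and parallel transport along the normals identifies $p^*E$ with $E$. Through these bundle isomorphisms, the fiber metric of $p^*TM$, the Clifford multiplication of $p^*E$ and $p^*\Psi$ define a new Riemannian metric, Clifford multiplication and potential $\Psi'$ on $M$. The connection $p^*\n$ is compatible with the metric connection $p^*\n^{TM}$. We correct it, as in Subsection~\ref{SS:correct}, to be compatible with the new Levi-Civita connection. Primes denote the new objects.

The new data equal the old ones outside of a compact set. The metric, $c$ and $\Psi$ are unchanged at the points of $N$. Near $K\cap N$ the new data are the product data. So on $\hat M$ they still have the regularity described in Subsection~\ref{SS:elong}, and they are smooth near $K\cap N$.

By Subsection~\ref{SS:correct}, $\ch_F(\DD')=p^*\ch_F(\DD)$. Also $\Ah'-p^*\Ah=d\mathcal T$, where $\mathcal T$ is the Chern--Simons form of the linear path from $p^*\n^{TM}$ to the new Levi-Civita connection. Near $K\cap N$ the restriction of $\mathcal T$ to $N$ is $T\Ah$. The homotopy above shows that $p^*$ preserves integrals of compactly supported $n$-forms. Stokes' theorem now gives
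\begin{equation}\label{E:IF}
 \int_M\Ah'\wedge\ch_F(\DD')\ =\ I_F(\DD).
\end{equation}

Let $X=([-1,0]\times N)\cup M\subset\hat M$, with the new data. Its boundary operator is $\AAA$. Let $P_h$ be the operator $\DD_h'$ on $X$ with the boundary conditions of Definition~\ref{D:APS} for $a=0$. The proofs of Lemma~\ref{L:T} and Theorem~\ref{T:Fredholm} use only the regularity described in Subsection~\ref{SS:elong}, and so they apply to $X$. In particular $P_h$ is self-adjoint and Fredholm. We claim that
\begin{equation}\label{E:indP}
 \ind P_h^+=\ind\DD^+_{h,B}.
\end{equation}
Choose $a\in(-m,0)$ such that $\AAA_h$ has no spectrum in $[a,0)$. By Theorem~\ref{T:Fredholm}, both sides of \eqref{E:indP} are indices of operators $T^+_{h,a}$ on $\hat M$. The right side uses the old data and $w=1_{\{t\le0\}}$. The left side uses the new data and $w=1_{\{t\le-1\}}$. Join them by the homotopy $s\chi_N$ and by linear interpolation of $w$. The data change only on a compact set, and the term $awJ$ is bounded. So we obtain a norm continuous family of bounded operators $\dom\hat\DD_h^+\to L^2$. They are Fredholm by Lemma~\ref{L:T}(2), which proves \eqref{E:indP}.

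\subsection{Proof of Proposition~\ref{P:asympt}}\label{SS:prasympt}
The set $K'=p^{-1}(K)\cup\big([-1,0]\times(K\cap N)\big)$ is compact. It meets $\{t=0\}$ in $K\cap N$, so the data are smooth near $K'$. Outside of $K'$ we have $\Psi'^2\ge m^2$. Since the data were changed only on a compact set, $V'_h\ge m^2-Ch$ on $X\setminus K'$. Fix $b<m'<m$ such that $F(\mu^2)=0$ for $|\mu|\ge b$.

Let $\psi(t)$ be a smooth cutoff on $X$ which equals $1$ near $t=-1$ and is supported in $\{t\le-\frac12\}$. Let $\chi$ be a smooth compactly supported cutoff on $X$ which equals $1$ near $K'$ and is supported where the data are smooth. Put $\varphi=(1-\psi)\chi$, so that
\[
 1=\psi+\varphi+(1-\psi)(1-\chi).
\]
We place the operator $P^{\rm c}_h$ of Subsection~\ref{SS:half} on $[-1,\infty)\times N$ and let $U=[-1,0)\times N$.

The function $\psi$ begins a chain of cutoffs for the pair $P_h,P_h^{\rm c}$, consisting of functions of $t$ supported in $\{t\le-\frac14\}$. The function $(1-\psi)(1-\chi)$ begins a chain of cutoffs for $P_h$, obtained by successively shrinking $\psi$ and $\chi$. Each member of the second chain vanishes near $K'$ and for $t$ near $-1$. By \eqref{E:square} this chain satisfies the hypothesis of Lemma~\ref{L:local}(2). The two parts of that lemma give, for every $f\in C_c^\infty((-m',m'))$,
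\begin{equation}\label{E:decomp}
 f(P_h)\ =\ \psi f(P_h^{\rm c})1_U+\varphi f(P_h)+O(h^\infty).
\end{equation}
The first two terms on the right are tame, by Lemma~\ref{L:half} and by property (c) of Subsection~\ref{SS:tame}.

Apply \eqref{E:decomp} first with $f=1$ on $[-b,b]$. By property (b), the projection $1_{[-b,b]}(P_h)$ has finite rank and is tame. Hence the same is true of $F(P_h^2)$. Now apply \eqref{E:decomp} with $f(\mu)=F(\mu^2)$. The remainder is tame, so by property (a) it is $O(h^\infty)$ in the trace norm. We may therefore take supertraces.

The operator $P_h$ is odd, so the non-zero eigenvalues of $P_h^2$ cancel in the supertrace. Thus $\Str F(P_h^2)=F(0)\ind P_h^+=\ind P_h^+$. By Lemma~\ref{L:half} and Proposition~\ref{P:local},
\[
 \ind P_h^+\ =\ -\tfrac12\Tr\gamma(\AAA_h)+\int_X\varphi\,\Ah'\wedge\ch_F(\DD')+O(h).
\]
The top degree part of $\Ah'\wedge\ch_F(\DD')$ vanishes on the cylinder $[-1,0]\times N$. On $M$ it is supported in $p^{-1}(K)$, where $\varphi=1$. The proposition follows from \eqref{E:IF} and \eqref{E:indP}. \hfill$\square$

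\subsection{Proof of Theorem~\ref{T:limit}}
Fix a smooth function $\kappa:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. For $\frac12\le s\le1$ let $\theta_s=1-(1-s)\kappa$, and let $M^s$ be the cylinder $[0,1]\times N$ with the metric $dt^2+\theta_s(t)^{-2}g^N$. Multiplication of $TN$ by $\theta_s$ is an isometry from the tangent bundle of the product cylinder onto $TM^s$. Use it to transfer the product data of $\AAA$ to $M^s$, and correct the connection. The resulting operator $\DD^s$ is of Callias type by Lemma~\ref{L:signs}, with the same $m$ and with a compact set independent of $s$. Its boundary operator with parameter $h$ is $\AAA_h\oplus(-\AAA_{sh})$.

We claim that $I_F(\DD^s)=0$. The metric is a product near the boundary, so $T\Ah=0$. The form $\ch_F(\DD^s)$ is pulled back from $N$. The metric of $M^s$ is conformal to the product metric $(\theta_sdt)^2+g^N$, and Pontryagin forms are conformally invariant \cite[\S4]{CS}. So $\Ah(M^s)$ is also pulled back from $N$, and the claim follows.

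Apply Proposition~\ref{P:asympt} to $M^s$. The remainder is uniform in $s$. Indeed, the elongation is already smooth, so we can take $p$ to be the identity and choose all cutoffs independent of $s$. The constants in Section~\ref{S:semi} and Subsection~\ref{SS:prasympt} depend only on $m$, on $F$, on the cutoffs, and on bounds for the data and their derivatives over a fixed compact set. Hence, for small $h$, the number
$\frac12\Tr\gamma(\AAA_h)+\frac12\Tr\gamma(-\AAA_{sh})$ lies within $Ch$ of an integer.

By \eqref{E:xih}, the same is true of $\xi(h)-\xi(sh)$. This difference is continuous in $s$ and vanishes at $s=1$. So if $Ch<\frac12$, then
\[
 |\xi(h)-\xi(sh)|\le Ch,\qquad\tfrac12\le s\le1 .
\]
Summing over dyadic intervals, we get $|\xi(h)-\xi(h')|\le2Ch$ for all $0<h'\le h$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:main}}
By \eqref{E:ind-sf}, \eqref{E:xih} and Proposition~\ref{P:asympt}, $\ind\DD_B^+=I_F(\DD)-\xi(h)+O(h)$. Let $h\to0$. \hfill$\square$

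\section{Comparison with the relative $\eta$-invariant}\label{S:relative}

In this section we deduce the main theorem of \cite{BS2} and compute the invariant which it defines.

\subsection{Almost compact cobordisms}
Let $(M,\DD)$ be an almost compact cobordism between $\AAA_0$ and $\AAA_1$ in the sense of \cite{BS2}. Thus $\DD$ is strongly Callias-type, $\p M=N_0\sqcup N_1$, and the boundary operator is $\AAA_0\oplus(-\AAA_1)$. The data are a product near $\p M$, and also on the complement $[0,\varepsilon]\times N'$ of a compact set $K_0$. In our notation the Atiyah--Singer form is $\AS=[\Ah(M)\wedge\trC e^{-R^{E/S}}]_{(n)}$. It vanishes for odd $n$. The relative $\eta$-invariant of \cite{BS1,BS2} is
\[
 \eta(\AAA_1,\AAA_0)=2\Big(\ind\DD_B^+-\int_M\AS\Big)+\dim\ker\AAA_0+\dim\ker\AAA_1 .
\]
Since $m$ can be taken arbitrarily large, every real $F\in C_c^\infty(\RR)$ with $F(0)=1$ is admissible.

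\begin{corollary}\label{C:relative}
If $n$ is even and $F=1$ near the interval $[0,\max_{K_0}|\Psi|^2]$, then
\[
 \eta(\AAA_1,\AAA_0)=\eta_F(\AAA_1)-\eta_F(\AAA_0).
\]
For every $n$ and every admissible $F$, with $F^\lambda(y)=F(y/\lambda)$,
\[
 \eta(\AAA_1,\AAA_0)=\lim_{\lambda\to\infty}\big(\eta_{F^\lambda}(\AAA_1)-\eta_{F^\lambda}(\AAA_0)\big).
\]
In particular, $\eta(\AAA_1,\AAA_0)$ does not depend on the cobordism.
\end{corollary}
\begin{proof}
The form $\alpha_F:=[\Ah(M)\wedge\ch_F(\DD)]_{(n)}$ and the form $\AS$ vanish outside of $K_0$, and $T\Ah=0$. By Theorem~\ref{T:main} and \eqref{E:odd},
\[
 \eta(\AAA_1,\AAA_0)=\eta_F(\AAA_1)-\eta_F(\AAA_0)+2\int_{K_0}(\alpha_F-\AS).
\]
Since $\Theta$ is even, $\ch_F(\DD)$ has components only in degrees $k\equiv n\pmod 2$. Polar coordinates give $F_{k+2}'=-F_k$, so the $j$-th derivative of $F_{2j}$ is $(-1)^jF$.

In the first case it follows that $F_{2j}$ is a polynomial with leading term $(-y)^j/j!$ near the spectrum of $\Psi(x)^2$, for $x\in K_0$. Powers $\Theta^i$ with $i<j$ have no component of degree $2j$. Hence $[F_{2j}(\Theta)]_{(2j)}=(-R^{E/S})^j/j!$, and $\alpha_F=\AS$.

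In the second case, Definition~\ref{D:ch} gives $\ch_{F^\lambda}(D+\Psi)=\ch_F(D+\lambda^{-1/2}\Psi)$. On $K_0$ this converges uniformly to $\ch_F(D)=\trC e^{-R^{E/S}}$.
\end{proof}

\section{The $\zeta$-regularized $\eta$-invariant}\label{S:counter}

In this section we show that the usual $\eta$-invariant does not lead to an index formula for all Callias-type operators. Two operators on $M$ are \emph{locally isomorphic} if their graded Dirac bundles and potentials are isomorphic near every point. Any locally defined integrand, on $M$ or on $N$, is the same for two such operators.

\begin{theorem}\label{T:counter}
Let $0<a<1$. There are a connected complete surface $M$ and two locally isomorphic graded strongly Callias-type operators $\DD^\epsilon$, $\epsilon\in\{0,\frac12\}$, which are products on a collar $[0,1)\times\p M$ and have the following properties.
\begin{enumerate}
\item The boundary operators $\AAA^\epsilon$ are invertible, and $\ind(\DD^\epsilon)^+_B=0$.
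\item The series $\eta(z;\AAA^\epsilon)=\sum_{\mu\in\spec\AAA^\epsilon}\operatorname{sign}(\mu)|\mu|^{-z}$ converge absolutely for $\operatorname{Re}z>1$ and extend holomorphically to $\operatorname{Re}z>-1$.
\item $\eta(0;\AAA^0)-\eta(0;\AAA^{1/2})=-2a$.
\end{enumerate}
Hence no formula $\ind\DD_B^+=(\text{local integrals})-\frac12\big(\eta(0;\AAA)+\dim\ker\AAA\big)$ holds for both operators, not even modulo $\ZZ$.
\end{theorem}
\begin{proof}
Let $j_0$ be a large integer. Remove from $\RR^2$ the open unit discs centered at $(10j,0)$, $j\ge j_0$. Change the metric inside the concentric discs of radius $2$, so that the $j$-th boundary circle has a collar isometric to $[0,2]\times(\RR/2^{1-j}\pi\ZZ)$, with coordinates $(t,y)$. The resulting surface $M$ is complete.

Let $\phi\ge j_0$ be a smooth proper function with $|d\phi|\le1$ which equals $j$ on the $j$-th disc of radius $2$. Let $\omega$ be the one-form which equals $\beta(t)\,dy$ on each collar and vanishes elsewhere. Here $0\le\beta\le1$ is smooth, $\beta=1$ on $[0,1]$, and $\beta=0$ near $2$. Let $L^\pm$ be the trivial line bundle with the connection $d\pm ia\omega$. The boundary circles form a basis of $H_1(M;\ZZ/2)$. So $M$ has a spinor bundle $S^0$ which is periodic along all of them, and a spinor bundle $S^{1/2}$ which is antiperiodic along all of them.

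Put $E=S^\epsilon\,\hat\otimes\,(L^+\oplus L^-)$ and $\Psi=\phi\cdot(1\,\hat\otimes\,\iota)$, where the odd map $\iota$ interchanges $L^+$ and $L^-$. The two resulting operators are locally isomorphic. We have $|\n\Psi|\le C(1+\phi)$ with an absolute constant $C$. So they are strongly Callias-type, and $V\ge1$ everywhere if $j_0$ is large. Then $K=\emptyset$, and $\AAA^\epsilon$ and $T_{1,0}$ are invertible. This proves (1).

For a suitable direction of $y$, the boundary operator on the $j$-th circle is
\[
 \begin{pmatrix}-i\p_y+a&j\\ j&i\p_y+a\end{pmatrix}.
\]
Its eigenvalues are $a\pm r$, where $r=\sqrt{j^2+k^2}$ and $k\in2^j(\ZZ+\epsilon)$. This gives absolute convergence for $\operatorname{Re}z>1$, and
\[
 \eta(z;\AAA^\epsilon)=\sum_{j,k}\big((r+a)^{-z}-(r-a)^{-z}\big).
\]
If $k\ne0$, then $|k|\ge2^{j-1}$, and the summand equals
\[
 -z\int_{-a}^a(r+x)^{-z-1}dx\ =\ -2az\,|k|^{-z-1}+z\cdot O\big(j\,|k|^{-\operatorname{Re}z-2}\big),
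\]
locally uniformly in $z$. The error terms add up to a function which is holomorphic for $\operatorname{Re}z>-1$ and vanishes at $0$. The main terms add up to
\[
 -2az\sum_{j\ge j_0}2^{-j(z+1)}\sum_{0\ne l\in\ZZ+\epsilon}|l|^{-z-1}.
\]
The last sum continues meromorphically. Its only pole is simple, lies at $z=0$, and has residue $2$ for both $\epsilon$. So the terms with $k\ne0$ give a holomorphic function on $\operatorname{Re}z>-1$ whose value at $0$ is $-4a\sum_{j\ge j_0}2^{-j}$, independently of $\epsilon$.

Terms with $k=0$ occur only for $\epsilon=0$. Their sum is the difference of Hurwitz functions $\zeta(z,j_0+a)-\zeta(z,j_0-a)$. It is entire, and since $\zeta(0,x)=\frac12-x$, its value at $0$ is $-2a$. This proves (2) and (3).
\end{proof}

The invariants $\eta_F(\AAA^0)$ and $\eta_F(\AAA^{1/2})$ are equal, by Theorem~\ref{T:main}. The surface above has infinitely many boundary components and does not have bounded geometry, so there is no conflict with \cite{FH}. We do not know the exact class of operators for which the $\zeta$-regularized formula is valid.

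\begin{remark}\label{R:Fredholm only}
There is no local index formula for all Fredholm Dirac operators on complete manifolds, even if the boundary is empty. On $\RR\times(\RR/2\pi\ZZ)$ consider the twisted Dirac operator $\p_t-i\p_y+b(t)$, where $b=\frac14$ for $t\le0$ and $b=\frac34$ for $t\ge1$. It is Fredholm for both spin structures. Its index is the number of $k\in\ZZ+\epsilon$ with $k+\frac14<0<k+\frac34$. This number is $0$ for $\epsilon=0$ and $1$ for $\epsilon=\frac12$, although the two operators are locally isomorphic.
\end{remark}

\end{document}
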